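# Complete revivals of a self-trapped condensate in an infinite Bose-Hubbard lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

A coherent state on an isolated Bose-Hubbard site collapses and revives periodically. The recent theory of these revivals in the presence of hopping relies on the integrability of the two-site model, the dimer. Here, integrability is given up. A coherent state of mean population $N$ is placed on one site of an otherwise empty lattice, with interaction $U$ on every site and hopping $J=gNU$. For the infinite cubic lattice in three or more dimensions, it is proved that the coherence of the loaded site revives completely as $N\to\infty$ whenever $g\le N^{-\varepsilon}$, for any fixed $\varepsilon>0$. All moments $\langle a^k\rangle$ follow those of a renormalized isolated site, with an explicit error, so the fractional revivals survive as well. In the dimer, the same revival is lost for $g\gg N^{-1/6}$. The lattice therefore revives at couplings where its integrable counterpart does not, because the atoms emitted at the start of the evolution escape. Their escape also removes the occupancy revivals of the neighboring sites and the resurgence of the return probability. On any lattice of bounded coordination number, the revival is complete for $g\ll N^{-1/4}$.

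## 1 Introduction

The revival of a dispersed wave packet is one of the most direct signatures of quantum interference [1]. For ultracold bosons it was observed by Greiner *et al.* [2] in an optical lattice deep enough to isolate the sites. Finite hopping damps the revival and shifts it in time. For uniformly filled lattices, these effects were computed perturbatively [3] and in mean-field theory [4], and semiclassical calculations found revivals in small rings [5].

Most analytical work beyond a single site concerns the Bose-Hubbard dimer [6–8]. Schlagheck *et al.* [9] loaded one of its sites with a coherent state and found that the revival of the return probability disappears and resurges as the hopping grows. Ullmo, Tomsovic, Lando and Schlagheck [10] explained this and four related "puzzles" by embedding Einstein-Brillouin-Keller quantization in the truncated Wigner approximation. Their theory, like the general theory of revivals with two quantum numbers [11,12], is built on invariant tori. They leave open what happens to revivals when integrability is broken.

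This paper answers that question when the empty site of the dimer is replaced by an entire interacting lattice. The only exact conservation law used is that of the particle number, and every formula comes with a proved error bound. One might expect the additional degrees of freedom to destroy the revival. In three or more dimensions, they instead make the coherence revival more robust than it is in the dimer.

The object that revives is a discrete breather [13], whose quantum version is reviewed in [14]. The strategy of combining a normal form with dispersive estimates is the one Bambusi [15] used for the asymptotic stability of classical breathers; see also [16,17]. The quantum normal form is of Schrieffer-Wolff type [18]. Fluctuations about the mean field are controlled by the method of Hepp [19] and of Rodnianski and Schlein [20], which has been combined with dispersion in [21,22]. These stability and mean-field results do not describe revivals, which require following the phase of the condensate through a complete collapse.

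Section 2 states the results, and Sec. 3 explains them qualitatively. The proofs follow. Section 4 constructs a frame in which the population of the loaded site is conserved, Sec. 5 shows that the emitted atoms escape, and Sec. 6 derives the revival formulas. The one-particle decay estimate is proved in Appendix A.

## 2 Revivals in the Bose-Hubbard lattice

### 2.1 The configuration under study

Consider a fixed graph of bounded degree, finite or infinite. One site, labeled $0$, is loaded. It has $z\ge1$ neighbors, denoted $x\sim0$, annihilation operator $a$, and occupancy $n=a^\dagger a$. The other sites form the *background*, with annihilation operators $b_x$ and adjacency matrix $h$. In units $\hbar=U=1$,

$$
H=\frac{n(n-1)}2+\frac12\sum_x b_x^{\dagger2}b_x^2-J\sum_{x,y}h_{xy}b_x^\dagger b_y-J\sum_{x\sim0}\big(b_x^\dagger a+a^\dagger b_x\big).\tag{2.1}
$$

Let $K=\sum_xb_x^\dagger b_x$. The total number $M=n+K$ is conserved, and $H$ is bounded at fixed $M$. The initial state $\Psi_0=|\sqrt N,0\rangle$ is coherent on site $0$ and empty elsewhere. We write $\Psi_t=e^{-iHt}\Psi_0$, denote its expectation values by $\langle\cdot\rangle_t$, and set $\mathcal P(t)=|\langle\Psi_0|\Psi_t\rangle|^2$.

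The relevant parameters are

$$
g=\frac JN>0,\qquad \Gamma=g^2N,\qquad \eta=\max(g,N^{-1/2}).\tag{2.2}
$$

The coupling of Ref. [10] is $\gamma=2g$. Throughout, $\varepsilon\in(0,\frac12]$ is fixed, $N$ is large, and

$$
g\le N^{-\varepsilon},\qquad 0\le t\le N .\tag{2.3}
$$

The constants $C$, and those implied by $O(\cdot)$, depend only on the graph, on $\varepsilon$, and on the order $k$ of the moment considered.

We call the lattice *dispersive* if

$$
\sup_{x,y}\big|(e^{ish})_{xy}\big|\le C\,\frac{\ln^2(2+s)}{1+s}\qquad(s\ge0).\tag{2.4}
$$

Appendix A proves that **$\mathbb Z^d$ is dispersive for every $d\ge3$.**

### 2.2 Collapse and revivals of the loaded site

The comparison system is an isolated site with Hamiltonian and initial state

$$
H_*=\omega n+\tfrac12U_*n(n-1),\qquad |\alpha\rangle .\tag{2.5}
$$

Its three real parameters depend on $N$ and $g$ and are produced by a finite recursion in Sec. 4. They satisfy

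$$
\alpha=\sqrt N\,[1+O(g^2)],\qquad U_*=1+O(g^2\eta),\qquad\omega=O(\Gamma\eta).\tag{2.6}
$$

**Result 1.** *On a dispersive lattice, for every fixed integer $k\ge1$,*

$$
\frac{\langle a^k\rangle_t}{N^{k/2}}=\exp\Big[\alpha^2\big(e^{-ikU_*t}-1\big)-ik\omega t-\tfrac i2k(k-1)U_*t\Big]+O(\eta+g^2t).\tag{2.7}
$$

*On any other graph of bounded degree, the same formula holds with the additional error $O(g^4Nt)$.*

For the coherence on a dispersive lattice, this gives

$$
\frac{|\langle a\rangle_t|^2}N=\exp\big[-4\alpha^2\sin^2(U_*t/2)\big]+O(\eta+g^2t).\tag{2.8}
$$

The coherence collapses in a time of order $N^{-1/2}$. It returns to $1-O(\eta+g^2r)$ at the revival times $t_r=2\pi r/U_*$, $r=1,2,\dots$ The $k$th moment regains its full modulus already at $t_r/k$, which is the signature of fractional revivals.

### 2.3 Neighboring sites and the return probability

Let $\mathcal P_*(t)=|\langle\alpha|e^{-iH_*t}|\alpha\rangle|^2$.

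**Result 2.** *On a dispersive lattice, for $1\le t\le N$ and $x\sim0$,*

$$
\|(b_x+ga)\Psi_t\|=O\big(\eta\sqrt\Gamma+\eta^{1/6}\big),\tag{2.9}
$$

$$
\mathcal P(t)=e^{-2z\Gamma}\,\mathcal P_*(t)+O\big(\eta^{1/6}+tN^{-1/2}\big).\tag{2.10}
$$

*For fixed $\Gamma$ and $r$, the maximum of $\mathcal P$ over $|t-t_r|\le1$ tends to $e^{-2z\Gamma}$ as $N\to\infty$.*

If $\Gamma$ is bounded away from zero, Eq. (2.9) implies

$$
\frac{\langle b_x\rangle_t}{\sqrt\Gamma}=-\frac{\langle a\rangle_t}{\sqrt N}+O(\eta^{1/6}),\qquad \frac{\langle b_x^\dagger b_x\rangle_t}\Gamma=1+O(\eta^{1/6}).\tag{2.11}
$$

Thus the coherence of a neighbor revives together with that of the loaded site, while its occupancy stays constant.

### 2.4 Comparison with the dimer

The same method gives a benchmark for the two-site graph.

**Result 3.** *For the dimer, there are real numbers $U_{\rm d}=1+O(g^2)$, $\nu=-2g^2[1+O(\eta)]$ and $\beta^2=\Gamma[1+O(\eta)]$ such that*

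$$
\frac{|\langle a\rangle_t|^2}N=\exp\big[-4\alpha^2\sin^2(U_{\rm d}t/2)-4\beta^2\sin^2(\nu t/2)\big]+O(\eta+g^2t).\tag{2.12}
$$

For fixed $r$, the $r$th revival of the dimer therefore has height $\exp(-16\pi^2r^2g^6N)+o(1)$. The table collects the limiting heights of the coherence revival.

| Coupling | Any graph of bounded degree | Dimer | $\mathbb Z^d$, $d\ge3$ |
|---|---|---|---|
| $g\ll N^{-1/4}$ | 1 | 1 | 1 |
| $N^{-1/4}\lesssim g\ll N^{-1/6}$ | not determined here | 1 | 1 |
| $N^{-1/6}\ll g\le N^{-\varepsilon}$ | depends on the graph | 0 | 1 |

## 3 Physical interpretation

This section is descriptive, and the proofs do not rely on it.

Removing an atom from the loaded site changes the energy by about $N$, whereas the background bandwidth is of order $gN$. The exchange of atoms is therefore nonresonant. Its main effect is to dress the loaded site with a cloud of amplitude $-ga$ on each neighbor. The population of the dressed site is an almost conserved integer, which is what a revival requires.

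The initial state has empty neighbors. It is thus the superposition of this cloud and of a free field of opposite amplitude, which we call the *radiation*. The radiation contains about $z\Gamma$ atoms, with Poissonian fluctuations. Each of them shifts the frequency of the loaded site by an amount of order $g^2$ for as long as it stays nearby.

In the dimer the radiation stays. It produces a random phase of order $g^2\sqrt\Gamma\,t$, which reaches unity at the revival when $g^6N\sim1$. On a dispersive lattice it leaves after a time $1/J$, and the accumulated phase is only of order $g^2\Gamma/J=g^3$. The many-body difficulty is to show that the interacting radiation really does leave, although it contains up to $N^{1-2\varepsilon}$ atoms.

This picture also gives the fate of the five puzzles of Ref. [10].

- Different observables of the dimer revive at different times [P1], and the coherence of its second site has a slowly varying background [P2]. Both effects involve the trapped radiation. In Eq. (2.11), there is a single revival time and no background.
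- The resurgence of the return probability and its correlations with the occupancy [P3–P5] arise when cloud and radiation cancel again at the revival. For fixed $\Gamma$, the dimer peak found in [10] is $\exp[-4\Gamma\sin^2(2\pi\Gamma)]$. On the lattice this cancellation is impossible, and the peak becomes the monotonic function $e^{-2z\Gamma}$.

## 4 The dressed frame

Projecting $\Psi_0$ onto $|M-N|\le N/8$ changes all the quantities above by exponentially small amounts. This follows from the Poisson distribution of $M$ and its conservation. We make this projection from now on, and take operator norms on the subspace $M\le2N$.

### 4.1 A class of local operators

Set $u_x=b_x/\sqrt N$. Write $a=T\sqrt n$, where $T|n\rangle=|n-1\rangle$ and $T|0\rangle=0$. Let $T_k=T^k$ for $k\ge0$ and $T_k=(T^\dagger)^{-k}$ for $k<0$. A *term* is an operator

$$
N^{-j}f(n/N)\,T_k\,m .\tag{4.1}
$$

Here $j\ge0$, and $m$ is a normally ordered monomial in the $u_x^\dagger,u_x$. The real smooth function $f$ may depend on $N$ and $g$. It is supported in a fixed compact subset of $(0,\infty)$, and it and each of its derivatives are uniformly bounded.

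The *degree* of a term is $2j$ plus the number of factors in $m$. Let $\mathcal A_D$ be the set of finite sums of terms of degree at least $D$, the list of triples $(j,k,m)$ being independent of $N$. We write $\mathcal A=\mathcal A_0$. Since $\|b_x\xi\|\le\|K^{1/2}\xi\|$, every $A\in\mathcal A_D$ satisfies

$$
\|A\|\le C,\qquad\|A\xi\|\le C\eta^{D/2}\|\xi\|\quad\text{if }K\le C\eta N\text{ on }\xi.\tag{4.2}
$$

Products are reduced to the form (4.1) by two rules:

$$
T_kf(n/N)=f\big((n+k)/N\big)T_k,\qquad [u_x,u_y^\dagger]=\delta_{xy}/N .
$$

In a commutator, each contraction removes two fields and supplies a factor $1/N$. The uncontracted part has a coefficient $f_1(\cdot)f_2(\cdot+k_1/N)-f_2(\cdot)f_1(\cdot+k_2/N)$, which is $1/N$ times an admissible function. Hence

$$
N[\mathcal A_D,\mathcal A_{D'}]\subset\mathcal A_{\max(0,D+D'-2)}.\tag{4.3}
$$

Write the four parts of Eq. (2.1), in order, as $H=H_0+H_I+gX+gV$. One has

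$$
[fT_km,H_0]=k\Big(n+\frac{k-1}2\Big)fT_km .\tag{4.4}
$$

The same two rules give

$$
N^{-1}[\mathcal A_D,H_I]\subset\mathcal A_{D+2},\qquad N^{-1}[\mathcal A,W]\subset\mathcal A,\qquad\sqrt N\,[\mathcal A,w]\subset\mathcal A\tag{4.5}
$$

for $W=H_0,X,V$ and $w=a,b_x$. Only finitely many sites contribute to each commutator, and the square root in $a$ is smooth on the support of $f$.

### 4.2 Elimination of the exchange terms

Fix an integer $p\ge4/\varepsilon$. Let $\chi$ be a smooth function with compact support in $(0,\infty)$, equal to one on $[\frac12,\frac32]$.

Let $Y$ be either $V$ or a Hermitian, $M$-conserving element of $N^2\mathcal A$ without $k=0$ terms. Multiply each term of $Y$ on the left by $-\chi(n/N)/[k(n+\frac{k-1}2)]$, and call the anti-Hermitian part of the result $\mathcal LY$. By Eq. (4.4),

$$
[\mathcal LY,H_0]=-\tfrac12(\chi Y+Y\chi).
$$

The right side equals $-Y$ on states with $|n-N|\le N/3$. The map $\mathcal L$ sends $N^2\mathcal A_D$ into $N\mathcal A_D$.

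Put $Y_0=Y$ and $Y_{l+1}=[\mathcal LY_l,H_I]$. By Eq. (4.5), $Y_l\in N^2\mathcal A_{2l}$ for $l\ge1$. Summing over $l$ gives a telescoping series,

$$
\Big[\sum_{l<p}\mathcal LY_l,\;H_0+H_I\Big]=-Y+Y_p\qquad\text{on }|n-N|\le N/3.\tag{4.6}
$$

We now construct $S=\sum_{i=1}^pg^iS_i$, with each $S_i\in N\mathcal A$ anti-Hermitian and conserving $M$. The coefficient of $g^i$ in $e^SHe^{-S}$ is

$$
[S_i,H_0+H_I]+Y^{(i)},\qquad Y^{(1)}=X+V .
$$

For $i\ge2$, $Y^{(i)}$ is a sum of repeated commutators of $S_1,\dots,S_{i-1}$ with the parts of $H$. It is Hermitian and lies in $N^2\mathcal A$, by Eqs. (4.3) and (4.5).

Define $S_1$ as the sum in Eq. (4.6) for $Y=V$. For $i\ge2$, let $Z_i$ be the $k=0$ part of $Y^{(i)}$, and define $S_i$ as that sum for $Y=Y^{(i)}-Z_i$. The resulting Hamiltonian is

$$
\widetilde H=H_0+H_I+gX+\sum_{i=2}^pg^iZ_i=E(n)+H_I+gX+Q(n).\tag{4.7}
$$

It conserves $n$ and $K$ separately. In the last form, the terms with $m=1$ have been separated from the others:

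$$
E(n)=\frac{n(n-1)}2+N^2g^2f_0(n/N),\qquad Q(n)=N^2g^2\sum_{m\ne1}f_m(n/N)\,m .\tag{4.8}
$$

Each monomial in $Q$ has equally many creators and annihilators. All the $S_i$ and $Z_i$ involve only a fixed finite set $\Lambda$ of background sites.

There are two contributions to the error. First, $e^{\tau S}$ is unitary, so the remainder of the commutator series after order $p$ is bounded by $\|\mathrm{ad}_S^{p+1}H\|\le CN^2g^{p+1}$. The retained commutators contribute no more than this at orders above $g^p$. Second, the leftover terms $Y_p$ in Eq. (4.6) are bounded by Eq. (4.2). For any fixed $C_1$, therefore,

$$
\|(e^SHe^{-S}-\widetilde H)\xi\|\le CN^2\eta^p\|\xi\|\le CN^{-2}\|\xi\|\tag{4.9}
$$

whenever $\xi$ lies in the window

$$
|n-N|\le N/4,\qquad K\le C_1\eta N.\tag{4.10}
$$

### 4.3 The lowest orders

For $n$ in the window, the recursion gives

$$
S_1=N\sum_{x\sim0}\sum_{l<p}b_x^\dagger\frac{(b_x^\dagger b_x)^l}{n^{l+1}}\,a-\text{h.c.}\tag{4.11}
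$$

This is the truncated geometric series for the energy denominator $(n-b_x^\dagger b_x)^{-1}$. By Eq. (4.6),

$$
Y^{(2)}=[S_1,X]+\tfrac12[S_1,V]+\tfrac12[S_1,Y_p].
$$

The first commutator has no $k=0$ part, and the last lies in $N^2\mathcal A_{2p-1}$. Up to such terms, $Z_2$ is thus the usual second-order effective Hamiltonian.

On the background vacuum, it equals $zN^2n/(n-1)$. Hence, near the argument one,

$$
f_0',\ f_0''=O(g+1/N).\tag{4.12}
$$

For the dimer, the second-order energy is

$$
N^2\left[\frac{n(K+1)}{n-K-1}-\frac{(n+1)K}{n-K+1}\right].
$$

Expanding it in $K/n$ gives

$$
Z_2=N^2\left[\frac n{n-1}+\frac{2K}n\right]\quad\text{modulo }N^2\mathcal A_4 .\tag{4.13}
$$

### 4.4 The initial state

Each term of $S$ changes $K$ by a bounded amount, so $\|e^KSe^{-K}\|\le CgN$. Since $K\Psi_0=0$, it follows that $\|e^Ke^S\Psi_0\|\le e^{CgN}$.

Let $\phi_0$ be the projection of $e^S\Psi_0$ onto $K\le C_1\eta N$. For $C_1$ large enough, the discarded part has norm at most $e^{-\eta N}\le e^{-\sqrt N}$. Since $n=M-K$, the state $\phi_0$ lies in the window (4.10). So does

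$$
\phi_t=e^{-i\widetilde Ht}\phi_0 .
$$

Duhamel's formula and Eq. (4.9) give, for $t\le N$,

$$
\|e^S\Psi_t-\phi_t\|\le C/N.\tag{4.14}
$$

Next we show that $\phi_0$ is nearly coherent. For $A\in\mathcal A$, let $\bar A$ be the sum of $N^{-j}f(1)$ over its terms with $m=1$. Then

$$
\|(A-\bar A)\Psi_0\|\le CN^{-1/2}.\tag{4.15}
$$

Indeed, a monomial containing an annihilator kills $\Psi_0$, and a nontrivial product of creators gives a vector of norm $O(N^{-1/2})$. For $m=1$, use $\|(n/N-1)\Psi_0\|=O(N^{-1/2})$. Together with $a\Psi_0=\sqrt N\Psi_0$, this also gives $\|(T_k-1)\Psi_0\|=O(N^{-1/2})$. The projection in $M$ adds only exponentially small errors.

By Eq. (4.5), for $w=a$ or $b_x$,

$$
e^{-S}we^S=w+g\sqrt NA_w+O(\sqrt Ng^{p+1}),\qquad A_w\in\mathcal A.
$$

For $x\notin\Lambda$, $b_x$ is unchanged. Define $\alpha=\sqrt N(1+g\bar A_a)$ and $\beta_x=g\sqrt N\bar A_{b_x}$.

Every term of $[a,S_1]$ contains a background field, so $\bar A_a=O(g)$. Equation (4.11) also fixes the leading part of $\beta$:

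$$
\alpha=\sqrt N[1+O(g^2)],\qquad\beta_x=\sqrt\Gamma\,[\mathbf 1_{x\sim0}+O(\eta)],\qquad\beta_x=0\ \text{ for }x\notin\Lambda.\tag{4.16}
$$

Equation (4.15) now yields

$$
\|(a-\alpha)\phi_0\|^2+\sum_x\|(b_x-\beta_x)\phi_0\|^2\le C\eta^2.\tag{4.17}
$$

The left side is the expectation of a displaced number operator, which dominates $1-|\alpha,\beta\rangle\langle\alpha,\beta|$. Thus, for some phase $\theta$,

$$
\big\|\phi_0-e^{i\theta}|\alpha,\beta\rangle\big\|\le C\eta.\tag{4.18}
$$

The identity $n-\alpha^2=a^\dagger(a-\alpha)+\alpha(a^\dagger-\alpha)$ and the conservation of $n$ also give

$$
\|(n-\alpha^2)\phi_t\|\le C\sqrt N.\tag{4.19}
$$

Finally, let $E_*$ be the quadratic Taylor polynomial of $E$ at $\alpha^2$. Up to a constant it is $H_*$, with

$$
U_*=E''(\alpha^2),\qquad\omega=E'(\alpha^2)-U_*\big(\alpha^2-\tfrac12\big).\tag{4.20}
$$

Equations (4.12) and (4.16) prove Eq. (2.6). Note also that $|E'''|\le Cg^2/N$.

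## 5 Escape of the radiation

Let $n_\Lambda=\sum_{x\in\Lambda}b_x^\dagger b_x$ and $L=\ln N$. The goal of this section is to prove that, on a dispersive lattice,

$$
\langle\phi_t|n_\Lambda|\phi_t\rangle\le\frac{C\,\Gamma L^4}{(1+Jt)^2}+C\eta^{1/3}.\tag{5.1}
$$

Since $\widetilde H$ conserves $n$, each value of $n$ in the window can be treated separately. Write $Q(n)=N^2g^2q(u^\dagger,u)$. The polynomial $q$ has bounded coefficients, and all the estimates below are uniform in $n$.

### 5.1 Mean-field dynamics

Let $v(t)$ solve

$$
i\dot v_x=-J(hv)_x+N|v_x|^2v_x+Ng^2\,\partial_{\bar v_x}q(\bar v,v),\qquad v(0)=\beta/\sqrt N.\tag{5.2}
$$

The flow conserves $\|v\|_2\le Cg$, so the solution is global. In the variables $s=Jt$ and $w=v/g$, the equation reads

$$
i\,\partial_sw=-hw+F,\qquad F_x=g|w_x|^2w_x+(\partial_{\bar v_x}q)(g\bar w,gw).
$$

The second contribution to $F$ is supported in $\Lambda$ and vanishes at $w=0$. Since $\|w\|_2\le C$, it follows that $\|F\|_1\le Cg\|w\|_\infty$. Moreover, $\|w(0)\|_1\le C$.

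Let $B$ be the supremum of $(1+s)\|w(s)\|_\infty$ over $0\le s\le N^2$. It is finite, and this range covers all $t\le N$. Duhamel's formula and Eq. (2.4) give

$$
\|w(s)\|_\infty\le\frac{CL^2}{1+s}+CgL^2B\int_0^s\frac{d\sigma}{(1+s-\sigma)(1+\sigma)}\le\frac{CL^2(1+gLB)}{1+s}.
$$

As $gL^3\to0$, this implies $B\le CL^2$. Therefore

$$
\|v(t)\|_\infty\le\frac{CgL^2}{1+Jt}.\tag{5.3}
$$

### 5.2 Quantum fluctuations

Set $c_x=b_x-\sqrt Nv_x(t)$ and $\mathcal N=\sum_xc_x^\dagger c_x$. Let $\xi$ be the component of $\phi_t$ with the chosen value of $n$, and put

$$
y(t)=\langle\xi|\mathcal N|\xi\rangle+\|\xi\|^2 .
$$

On the subspace $K\le C_1\eta N+C$, both $c_x$ and $c_x^\dagger$ are bounded by $C\sqrt{\eta N}$.

Insert $b=\sqrt Nv+c$ into $\widetilde H$, which preserves the normal order. By Eq. (5.2), the part linear in $c,c^\dagger$ is $i\sqrt N\sum_x\dot v_xc_x^\dagger+\text{h.c.}$ Its contribution to $\dot y$ cancels that of the explicit time dependence of $\mathcal N$.

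For every other monomial, the commutator with $\mathcal N$ is the monomial itself times the difference between its numbers of annihilators and creators. Only three kinds of terms, and their adjoints, remain.

*Pair creation.* The term $\frac N2\sum_xv_x^2c_x^{\dagger2}$ has an expectation bounded by

$$
N\sum_x|v_x|^2\,\|c_x\xi\|\big(\|c_x\xi\|+\|\xi\|\big)\le CN\|v\|_\infty\|v\|_2\,y\le CNg\|v\|_\infty\,y .
$$

*Cubic terms.* The term $\sqrt N\sum_xv_xc_x^{\dagger2}c_x$ has an expectation bounded by

$$
\sqrt N\|v\|_\infty\sum_x\|c_x^2\xi\|\,\|c_x\xi\|\le CN\eta^{1/2}\|v\|_\infty\,y .
$$

*Terms from $Q$.* Consider a monomial with $l\ge2$ fluctuation operators and unequal numbers of $c^\dagger$ and $c$. Since $q$ conserves the particle number, it carries at least one factor $v_x$ or $\bar v_x$. Its coefficient is thus at most $CN^{2-l/2}g^2\|v\|_\infty$. Let its first operator act on the bra and its last on the ket, each giving at most $y^{1/2}$. Bounding the other $l-2$ operators by $C\sqrt N$ gives $CNg^2\|v\|_\infty\,y$. The number of these monomials is fixed.

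Combining the three bounds with Eq. (5.3),

$$
|\dot y|\le C\eta^{1/2}L^2\frac J{1+Jt}\,y.\tag{5.4}
$$

The coefficient integrates to at most $C\eta^{1/2}L^3$ over $t\le N$, and this tends to zero. Apply Gronwall's inequality and sum over $n$. The initial value $v(0)$ does not depend on $n$, so Eq. (4.17) applies at $t=0$. The result is

$$
\sum_n\langle\xi|\mathcal N|\xi\rangle\le C\eta^2+C\eta^{1/2}L^3\le C\eta^{1/3}.
$$

The inequality $b_x^\dagger b_x\le2N|v_x|^2+2c_x^\dagger c_x$ and Eq. (5.3) now prove Eq. (5.1).

## 6 Derivation of the revival formulas

### 6.1 Moments of the loaded site

By Eq. (4.5), $\|e^Sae^{-S}-a\|\le Cg\sqrt N$. By Eq. (4.19), replacing $a^k$ by $N^{k/2}T^k$ on $\phi_t$ costs $O(\eta N^{k/2})$. Together with Eq. (4.14), these give

$$
N^{-k/2}\langle a^k\rangle_t=\langle\phi_t|T^k|\phi_t\rangle+O(\eta).\tag{6.1}
$$

Let $\Delta(n)=E_*(n+k)-E_*(n)$. At fixed $t$, consider

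$$
G(\tau)=\langle\phi_\tau|e^{-i(t-\tau)\Delta(n)}T^k|\phi_\tau\rangle .
$$

Since $T^k\widetilde H(n)=\widetilde H(n+k)T^k$, the background hopping and interaction drop out of the derivative:

$$
G'(\tau)=-i\big\langle\phi_\tau\big|e^{-i(t-\tau)\Delta(n)}\big[\rho(n)+Q(n+k)-Q(n)\big]T^k\big|\phi_\tau\big\rangle.\tag{6.2}
$$

Here $\rho(n)=E(n+k)-E(n)-\Delta(n)$. The bound on $E'''$ gives

$$
|\rho(n)|\le Cg^2\,\frac{(k+|n-\alpha^2|)^2}N .
$$

By Eq. (4.19), $\rho$ contributes $O(g^2)$ to Eq. (6.2).

The difference $Q(n+k)-Q(n)$ is a finite sum of terms $Ng^2u_x^\dagger Au_y$, with $x,y\in\Lambda$ and $A$ bounded. The operators $u_x,u_y$ commute with $T$ and $n$. Letting them act on the bra and on the ket gives

$$
|G(t)-G(0)|\le Cg^2t+Cg^2\int_0^t\langle\phi_\tau|n_\Lambda|\phi_\tau\rangle\,d\tau.\tag{6.3}
$$

On a dispersive lattice, Eq. (5.1) bounds the last term by $C(g^3L^4+g^2t)\le C(\eta+g^2t)$. On an arbitrary graph, use instead $n_\Lambda\le K$ and the conservation of $K$. Equation (4.17) gives $\langle\phi_\tau|K|\phi_\tau\rangle\le C(\Gamma+\eta^2)$, which produces the additional error $O(g^4Nt)$.

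Finally, Eq. (4.18) and $\|(T^k-1)|\alpha\rangle\|=O(N^{-1/2})$ give

$$
G(0)=\langle\alpha|e^{-it\Delta(n)}|\alpha\rangle+O(\eta),\qquad\Delta(n)=k\omega+kU_*n+\tfrac12k(k-1)U_* .
$$

This Poisson average is the exponential in Eq. (2.7), which proves Result 1.

### 6.2 Neighboring sites

For $t\ge1$, one has $\Gamma/(Jt)^2\le1/N$. Equation (5.1) then reduces to

$$
\langle\phi_t|n_\Lambda|\phi_t\rangle\le C\eta^{1/3}.\tag{6.4}
$$

For $x\sim0$, Eq. (4.11) gives, on the window,

$$
e^S(b_x+ga)e^{-S}=b_x+g\Big(1-\frac Nn\Big)a+g\sqrt NA+O(g^2\sqrt N),\qquad A\in\mathcal A_2 .
$$

Apply this operator to $\phi_t$. The first term has norm $O(\eta^{1/6})$, by Eq. (6.4). The others have norm $O(\eta\sqrt\Gamma)$, by Eqs. (4.19) and (4.2). The error in Eq. (4.14) adds $O(N^{-1/2})$. This proves Eq. (2.9).

Equation (2.11) follows, because $\|a\Psi_t\|=\sqrt N[1+O(\eta)]$ by the estimates leading to Eq. (6.1).

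### 6.3 Return probability

Equations (4.14) and (4.18) give

$$
\langle\Psi_0|\Psi_t\rangle=e^{-i\theta}\langle\alpha,\beta|\phi_t\rangle+O(\eta).
$$

Split $|\alpha,\beta\rangle$ into its components with $K=0$ and $K\ge1$. Since $\beta$ is supported in $\Lambda$, the second component lies in the subspace $n_\Lambda\ge1$. By Eq. (6.4), its overlap with $\phi_t$ is $O(\eta^{1/6})$. On $K=0$, the Hamiltonian $\widetilde H$ reduces to $E(n)$. Using Eq. (4.18) again,

$$
\langle\Psi_0|\Psi_t\rangle=e^{-\|\beta\|_2^2}\langle\alpha|e^{-itE(n)}|\alpha\rangle+O(\eta^{1/6}).\tag{6.5}
$$

By Eq. (4.16), $\|\beta\|_2^2=z\Gamma[1+O(\eta)]$. The prefactor is therefore $e^{-z\Gamma}+O(\eta)$.

Replacing $E$ by $E_*$ changes the matrix element by at most $t\|(E-E_*)|\alpha\rangle\|\le Ctg^2\sqrt N$. This error is multiplied by $e^{-z\Gamma}$, and

$$
g^2\sqrt N\,e^{-z\Gamma}=\Gamma e^{-z\Gamma}N^{-1/2}\le N^{-1/2}.
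$$

This proves Eq. (2.10).

It remains to find the peak height. For fixed $\Gamma$, Eq. (2.6) gives $\omega\to0$. At $t=t_r+\tau$, the phase $U_*t_rn(n-1)/2$ is a multiple of $2\pi$. Choose $\tau=O(\omega/N)$ so that

$$
\omega t+U_*\tau\big(\alpha^2-\tfrac12\big)=0 .
$$

Up to a constant, the remaining phase is $U_*\tau(n-\alpha^2)^2/2$, whose norm on $|\alpha\rangle$ is $O(\omega)$. Thus $\mathcal P_*(t_r+\tau)\to1$. Since $\mathcal P_*\le1$, this completes the proof of Result 2.

### 6.4 The dimer

With one background site, $\widetilde H$ is a function of $n$ and $K$:

$$
\widetilde H=\tfrac12n(n-1)+\tfrac12K(K-1)+N^2g^2f(n/N,K/N).
$$

The function $f$ has uniformly bounded derivatives on the relevant region. Set $U_{\rm d}=\partial_n^2\widetilde H$ and $\nu=\partial_n\partial_K\widetilde H$, both evaluated at $(\alpha^2,\beta^2)$. Then $U_{\rm d}=1+O(g^2)$, and Eq. (4.13) gives $\nu=-2g^2[1+O(\eta)]$.

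Taylor's formula yields

$$
\widetilde H(n+1,K)-\widetilde H(n,K)=\text{const}+U_{\rm d}n+\nu K+\rho(n,K),
$$

$$
|\rho(n,K)|\le Cg^2\,\frac{(1+|n-\alpha^2|+|K-\beta^2|)^2}N .
$$

The argument for Eq. (4.19) also gives $\|(K-\beta^2)\phi_t\|\le C\sqrt N$.

Repeat Sec. 6.1 with $k=1$ and $\Delta=\text{const}+U_{\rm d}n+\nu K$. Only $\rho$ now appears in $G'$, so $|G'|\le Cg^2$. By Eq. (4.18), $G(0)$ is, up to $O(\eta)$, a product of two Poisson averages. Its squared modulus is the exponential in Eq. (2.12), which proves Result 3.

## 7 Conclusion

The revival of a self-trapped condensate does not require integrability. It survives on every lattice of bounded degree for $g\ll N^{-1/4}$, a range that contains the regime $g\sim N^{-1/2}$ of the first resurgences of the dimer. On $\mathbb Z^d$ with $d\ge3$, it survives for $g\le N^{-\varepsilon}$ with any $\varepsilon>0$, well beyond the dimer threshold $N^{-1/6}$. The resurgence and the occupancy revivals of the dimer, in contrast, disappear once the emitted atoms can escape.

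The results are asymptotic, and no attempt has been made to optimize their constants. They do not cover a coupling $g$ that stays fixed as $N\to\infty$, for which the normal form would have to be continued beyond any fixed order. In one and two dimensions, the decay (2.4) is not available, and only the range $g\ll N^{-1/4}$ is established. Density waves, in which many sites are loaded and exchange atoms with each other, also remain to be treated.

## Appendix A Dispersion on the cubic lattice with one site removed

Let $h_0$ be the adjacency matrix of the full lattice $\mathbb Z^d$, $d\ge3$. The kernel of $e^{ish_0}$ is a product of $d$ factors $i^{|m|}\mathcal J_{|m|}(2s)$, where $\mathcal J_m$ is a Bessel function. The bound $\sup_m|\mathcal J_m(s)|\le Cs^{-1/3}$ [23] gives, as in [16],

$$
\|e^{ish_0}\|_{\ell^1\to\ell^\infty}\le C/(1+s).\tag{A.1}
$$

The diagonal element is $\Phi(s)=\mathcal J_0(2s)^d$. Both $\Phi$ and $\Phi'$ are $O((1+s)^{-3/2})$.

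Fix $y\ne0$, and extend $w(s)=e^{ish}\delta_y$ by zero at the origin. It solves $\partial_sw=ih_0w+f(s)\delta_0$, where $f=-i(h_0w)_0$ is continuous. Hence

$$
w(s)=e^{ish_0}\delta_y+\int_0^sf(\sigma)\,e^{i(s-\sigma)h_0}\delta_0\,d\sigma.\tag{A.2}
$$

At the origin, this reads $\Phi*f=-e$. Here $e(s)=(e^{ish_0})_{0y}$, and $*$ denotes convolution on the half-line. Adding this equation to its derivative gives

$$
f+\kappa*f=-(e+e'),\qquad\kappa=\Phi+\Phi'.\tag{A.3}
$$

By Eq. (A.1), the right side is $O(1/(1+s))$, uniformly in $y$.

We use the Paley-Wiener theorem [24, Ch. 2, Thm. 4.1]. It states that if $\kappa\in L^1(0,\infty)$ and its Laplace transform satisfies $1+\hat\kappa(\lambda)\ne0$ for $\operatorname{Re}\lambda\ge0$, then there is $R\in L^1(0,\infty)$ with

$$
R+\kappa*R=\kappa.\tag{A.4}
$$

In the present case,

$$
1+\hat\kappa(\lambda)=(1+\lambda)\hat\Phi(\lambda),\qquad\hat\Phi(\lambda)=\int\frac{\varrho(\mathcal E)\,d\mathcal E}{\lambda-i\mathcal E},
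$$

where $\varrho$ is the density of states. It is continuous, because $\Phi$ is integrable. It is the $d$-fold convolution of the arcsine density on $(-2,2)$, so it is positive on $(-2d,2d)$ and vanishes outside.

Three cases cover the closed half-plane:

- For $\operatorname{Re}\lambda>0$, $\operatorname{Re}\hat\Phi(\lambda)>0$.
- For $\lambda=i\mathcal E_0$ with $|\mathcal E_0|<2d$, $\operatorname{Re}\hat\Phi=\pi\varrho(\mathcal E_0)>0$.
- For $\lambda=i\mathcal E_0$ with $|\mathcal E_0|\ge2d$, $\operatorname{Im}\hat\Phi=-\int\varrho(\mathcal E)(\mathcal E_0-\mathcal E)^{-1}d\mathcal E\ne0$, since the integrand has one sign.

The theorem therefore applies. Equation (A.4) shows that $R$ is bounded and that $(\delta+\kappa)*(\delta-R)=\delta$. Multiplication by $s$ acts as a derivation on convolutions, so Eq. (A.4) also gives

$$
sR=(s\kappa)*(\delta-R)*(\delta-R).
$$

Since $s\kappa$ is bounded and $R$ is integrable, $|R(s)|\le C/(1+s)$.

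The solution of Eq. (A.3) is $f=-(\delta-R)*(e+e')$. It thus obeys $|f(s)|\le C\ln(2+s)/(1+s)$. Inserting this bound and Eq. (A.1) into Eq. (A.2) gives

$$
\|w(s)\|_\infty\le C\,\frac{\ln^2(2+s)}{1+s},
$$

uniformly in $y$. This is Eq. (2.4).
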